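\documentclass[aip,cha,numerical,preprint]{revtex4-1}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ep}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sA}{\mathsf A}

\begin{document}

\title{Can One-Dimensional Continuum Predictions of Clustering Be Chaotic?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations by Fullmer and Hrenya indicated that the kinetic-theory two-fluid model of gas-solid fluidization is chaotic, and that its chaos requires a multidimensional domain. We prove that the model has chaotic solutions and that one dimension is enough. For every restitution coefficient, on an open set of dilute conditions and in every sufficiently wide periodic box, the partial differential equations have a compact invariant set of positive topological entropy. It carries aperiodic solutions with a positive largest Lyapunov exponent. These solutions are vertical streamers that depend on a single horizontal coordinate. They appear where the transverse compressibility of the suspension changes sign. There the shear rate obeys the Kuramoto--Sivashinsky equation, and we transfer the symbolic dynamics established for that equation by Wilczak and Zgliczy\'nski to the full model. The invariant set is not shown to be an attractor.
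\end{abstract}

\maketitle

\begin{quotation}
Particles suspended in a rising gas gather into clusters and streamers. Continuum models reproduce these structures, and their computed solutions look chaotic. A simulation of finite length on a finite grid cannot establish that the equations themselves are chaotic, nor can it show which ingredients are indispensable. Here we identify a mechanism simple enough to be followed exactly. A dense vertical streamer has less slip than its surroundings and is therefore less agitated, so it can draw in more particles. Its excess weight then shears the suspension, and the shear restores the agitation. We show that this feedback produces chaos although nothing varies in the vertical direction.
\end{quotation}

\section{Introduction}
\label{sec.intro}

Two-fluid models closed by kinetic theory (KT-TFMs) are a standard description of rapid gas-solid flow, and they capture the clustering instability \cite{agrawal,jfm17}. Fullmer and Hrenya \cite{fh} asked whether the resulting motion is chaotic. For the model of Garz\'o \emph{et al.} \cite{gtsh} they measured a largest Lyapunov exponent (LLE) $\lambda_1\approx1/\tau$ in one three-dimensional system, where $\tau$ is the viscous relaxation time. They described their answer as tentative. They also concluded that a multidimensional domain is necessary, and attributed the chaos to the secondary instability of horizontal plugs.

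The evidence on dimensionality is mixed. Two observations support their conclusion: i) their simulation with only vertical variation settled on a limit cycle; and ii) a riser model with only horizontal variation was found to oscillate periodically \cite{benyahia}. Two others leave room for doubt: i) one-dimensional two-fluid models of stratified flow are numerically chaotic, although through a different instability \cite{wavy,nonlinear}; and ii) granular temperature and shear can by themselves redistribute particles across a riser \cite{sinclair}. Long-wave theories of fluidization have concentrated on vertical waves, which obey a weakly dissipative Korteweg--de Vries equation \cite{komatsu}.

Proofs of chaos for autonomous dissipative partial differential equations are scarce. Wilczak and Zgliczy\'nski \cite{wz1,wz2} gave a computer-assisted proof for the Kuramoto--Sivashinsky (KS) equation. Cadiot \cite{cadiot} recently gave one for the steadily forced Navier--Stokes equations. Reductions to the KS equation have been justified for other systems, such as the complex Ginzburg--Landau equation \cite{vanbaalen}. We know of no proof of chaos for a two-fluid model, and of no earlier derivation of the KS equation for streamers.

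We supply both. We first locate a threshold for purely horizontal disturbances and state the result (Theorem~\ref{thm.main} and Corollary~\ref{cor.main}). We then justify the KS equation near that threshold, construct a horseshoe in the full model, and deduce a positive LLE. The only computer-assisted input is the theorem on the KS equation quoted in Sec.~\ref{sec.sens}.

\section{Two-Fluid Model}
\label{sec.tfm}

We use Eqs.~(1)--(5) of Ref.~\onlinecite{fh}, with Newtonian stresses and granular heat flux $-\kappa\nabla T-\mu_D\nabla\phi$. Here $\phi$ is the solids concentration, with mean $\phi_0$, and $T$ is the granular temperature. Gravity points along $-y$, and a constant vertical pressure gradient carries the mean weight of the mixture.

Consider solutions that depend only on $x$ and $t$, have no velocity along $z$, and are mirror symmetric. Thus the horizontal velocities $u_s,u_g$ of the solids and gas are odd in $x$, and all other fields, including the vertical velocities $v_s,v_g$, are even. The mass balances give $\phi u_s=-(1-\phi)u_g\equiv J$. Eliminating the gas pressure leaves
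\begin{align}
\phi_t+J_x&=0, \label{eq.mass}\\
\rho_sD_su_s-\rho_gD_gu_g&=\frac{(\eta u_{s,x}-p)_x}{\phi}-\frac43\mu_gu_{g,xx}-\frac{\beta J}{\phi^2(1-\phi)^2}, \label{eq.hor}\\
\rho_s\phi D_sv_s&=(\mu_sv_{s,x})_x+\beta w-\phi(1-\phi_0)G, \label{eq.vs}\\
\rho_g(1-\phi)D_gv_g&=(1-\phi)(\mu_gv_{g,xx}+\phi_0G)-\beta w, \label{eq.vg}\\
\tfrac32\rho_s\phi D_sT&=(\kappa T_x+\mu_D\phi_x)_x-\phi Pu_{s,x}+\eta u_{s,x}^2+\mu_sv_{s,x}^2+Q. \label{eq.T}
\end{align}
In these equations $D_k=\partial_t+u_k\partial_x$, $w=v_g-v_s$ is the vertical slip, and $G=(\rho_s-\rho_g)g>0$. The solids have pressure $p(\phi,T)$, shear viscosity $\mu_s$ and longitudinal viscosity $\eta$. Also,
\[
P=p/\phi+\tfrac32\rho_sT\zeta_1,\qquad Q=\tfrac32\rho_s\phi\,(\xi-2\gamma T/m-\zeta_0T),
\]
where $\xi$ is the neighbor effect, $\gamma$ the thermal drag, $m$ the particle mass, and $\zeta_0,\zeta_1$ the cooling rates. The drag coefficient $\beta$ depends on $\phi$ and the slip speed. The other closures may depend on $T$ as well. All are smooth near the uniform state.

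No term has been dropped. The horizontal gradient of the gas pressure is odd, so the pressure recovered from it is periodic. A solution of Eqs.~(\ref{eq.mass})--(\ref{eq.T}) therefore solves the three-dimensional model in a periodic box of any height and depth. The spatial mean of $v_s$ does not affect the other variables, and we factor it out throughout.

\section{System and Conditions}
\label{sec.sys}

\subsection{The streamer threshold}

A \emph{condition} is a choice of the Archimedes number $Ar$, the density ratio $\rho^*$, the mean concentration $\phi_0$ and the restitution coefficient $e$. Write $f=\beta w$. The uniform state $(\phi_0,T_0,w_0)$ satisfies $f=\phi_0(1-\phi_0)G$ and $Q=0$. Evaluate all coefficients there, let the subscripts $\phi,T,w$ denote partial derivatives, and set
\begin{gather*}
m_s=\rho_s\phi,\quad m_g=\rho_g(1-\phi),\quad \tilde\mu=(1-\phi)\mu_g,\quad m_t=m_s+m_g,\quad \mu_t=\mu_s+\tilde\mu,\\
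M=\frac{\rho_s}{\phi}+\frac{\rho_g}{1-\phi},\quad a=\frac{\eta}{\phi^2}+\frac{4\mu_g}{3(1-\phi)},\quad B=\frac{\beta}{\phi^2(1-\phi)^2},\\
c_v=\tfrac32m_s,\quad \Gamma=-Q_T,\quad \kappa'=\kappa p_\phi/p_T-\mu_D .
\end{gather*}
For a disturbance proportional to $e^{\sigma t+ilx}$, define
\begin{gather*}
z_s=m_s\sigma+\mu_sl^2,\quad z_g=m_g\sigma+\tilde\mu l^2,\quad z_t=z_s+z_g,\quad z_r=z_sz_g/z_t,\\
E=c_v\sigma+\kappa l^2+\Gamma,\quad \Omega=\frac{\phi(M\sigma+al^2+B)}{p_Tl^2},\quad R=f_\phi+G\Big(\phi-\frac{z_g}{z_t}\Big).
\end{gather*}
For later use, add a heat source $\Xi$ to Eq.~(\ref{eq.T}). The linearized equations are
\begin{gather}
\hat T=-(\sigma\Omega+p_\phi/p_T)\hat\phi,\qquad (f_w+z_r)\hat w=-R\hat\phi,\qquad z_t\hat v_s+z_g\hat w=-G\hat\phi, \label{eq.lin}\\
E\hat T=(Q_\phi-\mu_Dl^2+P\sigma)\hat\phi+Q_w\hat w+\hat\Xi .\nonumber
\end{gather}
Elimination gives $\cD\hat\phi=-\hat\Xi$, where $\cD=\Delta_0+\cD_0+\cD_1$ and
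\begin{align}
\Delta_0&=\Gamma p_\phi/p_T+Q_\phi-Q_wR_0/f_w,\nonumber\\
\cD_0&=\sigma E\Omega+(c_vp_\phi/p_T+P)\sigma+\kappa'l^2, \label{eq.D}\\
\cD_1&=\frac{Q_wR_0}{f_w}\frac{z_r}{f_w+z_r}-\chi\,\frac{\sigma\mu_tf_w}{z_t(f_w+z_r)} .\nonumber
\end{align}
Here $R_0$ is the value of $R$ at $\sigma=0$, and $\chi=Q_wG(\tilde\mu m_s-\mu_sm_g)/(f_w\mu_t^2)$. The five growth rates are the roots of the polynomial $z_t(f_w+z_r)\cD$.

The quantity $\Delta_0$ is proportional to the change of solids pressure with concentration once slip and temperature have adjusted. Long streamers grow when it is negative. Put $\sigma=\varsigma l^2$ and $\cT_0=\Gamma\phi B/p_T$. Then
\begin{equation}
\cD=\Delta_0+\varsigma\Big(\cT_0-\frac{\chi\mu_t}{m_t\varsigma+\mu_t}\Big)+O(l^2)
=\Delta_0+\cT\varsigma+\Delta_1l^2+O(\varsigma^2+l^4), \label{eq.long}
\end{equation}
with $\cT=\cT_0-\chi$ and $\Delta_1=\kappa'+Q_wR_0\mu_s\tilde\mu/(\mu_tf_w^2)$.

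We call a condition a \emph{streamer threshold} if
\begin{itemize}
\item[(C1)] $\mu_s,\eta,\kappa,\kappa',\beta,f_w,\Gamma$ and $p_T$ are positive;
\item[(C2)] $\Delta_0=0$, $\Delta_1>0$ and $\cT>0$, and there are arbitrarily close conditions with $\Delta_0<0$;
\item[(C3)] $\cD\ne0$ whenever $l>0$ and $\operatorname{Re}\sigma\ge0$.
\end{itemize}
From now on, time is measured in units of $\tau=\rho_sd_p^2/18\mu_g$ and length in units of $\tau\sqrt{T_0}$, where $d_p$ is the particle diameter. For a condition with $\Delta_0<0$ and a box of width $L_x=2\pi/\ep$, let
\begin{equation}
\nu=\Delta_1\ep^2/|\Delta_0|,\qquad \nu_*=0.1212 . \label{eq.nu}
\end{equation}

\begin{theorem}\label{thm.main}
Suppose that a condition with $\Delta_0<0$ is sufficiently close to a streamer threshold and that $|\nu-\nu_*|$ is sufficiently small. Then Eqs.~(\ref{eq.mass})--(\ref{eq.T}) have an invariant set $\cK$, bounded in $H^3$ and compact in $L^2$, with the following properties.
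\begin{itemize}
\item[i)] A return map on $\cK$ has the full shift on two symbols as a factor. The topological entropy of the flow on $\cK$ is at least $c\ep^4$.
\item[ii)] The set $\cK$ carries an invariant probability measure of positive entropy for which almost every solution is neither periodic nor quasiperiodic and has $0<\lambda_1\le C\ep^3$.
\end{itemize}
The positive constants $c$ and $C$ do not depend on $\ep$.
\end{theorem}

\subsection{Existence of the threshold}

The theorem holds for any closures that satisfy (C1)--(C3). We now check those used in Ref.~\onlinecite{fh}, which come from Refs.~\onlinecite{gtsh,beetstra,koch}. Only their dilute behavior is needed. With $Re$ the slip Reynolds number and $\Delta\mathbf U$ the slip velocity, in dimensional form,
\begin{gather}
p=\rho_s\phi T[1+O(\phi)],\qquad \zeta_0=O(\phi\sqrt T/d_p),\qquad \zeta_1=O(\phi),\nonumber\\
\xi=\frac{d_p|\Delta\mathbf U|^2}{6\sqrt{\pi T}\,\tau^2}[1+O(\sqrt\phi)],\qquad \frac\gamma m=\frac{1+O(\sqrt\phi)}{\tau}, \label{eq.closures}\\
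\beta=\frac{\rho_s\phi}{\tau}[F(Re)+O(\sqrt\phi)],\qquad F=1+\frac{0.413\,Re}{24}\,\frac{1+8.4Re^{-0.343}}{1+Re^{-1/2}} .\nonumber
\end{gather}
These estimates keep their order under logarithmic differentiation. Let $\theta=\phi\tau\sqrt T/d_p$, which measures the number of collisions per relaxation time. As $\phi\to0$ at fixed $\theta$, the coefficients $\mu_s,\eta,\kappa$ tend to positive limits in units of $\rho_s\phi T\tau$. The limit of $\phi\mu_D/(\kappa T)$ is $O(\theta)$ for small $\theta$, because the dilute Dufour flux is generated by inelastic collisions and relaxed by the gas.

\begin{proposition}\label{prop}
For every $e\in(0,1]$, these closures have a streamer threshold at every sufficiently small $\phi_0$.
\end{proposition}

\emph{Proof.} Fix a small $\Lambda>0$, take $1\le Re\le100$, and let $\phi_0\to0$ with $w_0\tau/d_p=(\Lambda/\phi_0)^{3/2}$. This specifies $\rho^*$, and the force balance specifies $Ar$. The energy balance $Q=0$ gives
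\[
\Lambda^3=6\sqrt\pi\,\theta^3\,[2+O(\theta)+o(1)],
\]
so $\theta$ is comparable to $\Lambda$. Use $m_s$, $\phi_0$ and $T_0$ as further units. Since $\rho^*=18(1-\phi_0)w_0\tau/(d_pRe)$ and $\mu_g=\rho_sd_p^2/18\tau$, we have
\[
m_g=O(\phi_0^{1/2}),\qquad \tilde\mu=O(\phi_0).
\]

Let $q=1+d\ln F/d\ln Re$. Up to errors $O(\Lambda)+o(1)$, Eq.~(\ref{eq.closures}) gives
\[
\frac{p_\phi}{p_T}=P=\frac{\kappa'}{\kappa}=1,\qquad \Gamma=\frac92,\qquad Q_\phi=0,\qquad \frac{Q_wR_0}{f_w}=\frac{Q_wG}{f_w}=\frac6q .
\]
Moreover, $f_w\to qF$, and the three coefficients of $l^2\Omega$ tend to those of $\sigma+\eta l^2+F$. Hence (C1) holds, $\chi\to0$, and $\cT$ and $\Delta_1$ are positive. Also,
\begin{equation}
\Delta_0=\frac92-\frac6q+O(\Lambda)+o(1). \label{eq.thr}
\end{equation}
Since $q(1)\approx1.07$ and $q(100)\approx1.67$, $\Delta_0$ passes from negative to positive values. The supremum of the values of $Re$ with $\Delta_0<0$ satisfies (C2).

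For (C3), let $\operatorname{Re}\sigma\ge0$, $\sigma\neq0$, and $E_0=\kappa l^2+\Gamma$. Partial fractions give
\[
\frac{\cD_0}{\sigma E}=\Omega+\frac{c_vp_\phi/p_T+P-c_v\kappa'l^2/E_0}{E}+\frac{\kappa'l^2}{E_0\sigma}.
\]
The middle numerator is at least $P+c_v\mu_D/\kappa>0$, so each term has nonnegative real part. It follows that
\[
|\cD_0|\ge|\sigma|E_0\operatorname{Re}\Omega\ge c|\sigma|(1+l^2)^2/l^2 .
\]
For $|\sigma|\ge1$ this exceeds $cl^2$. For $|\sigma|\le1$ we have $|\cD_0-\kappa'l^2|\le C|\sigma|(1+l^2)^2/l^2\le C|\cD_0|$, which again gives $|\cD_0|\ge cl^2$. Therefore
\[
|\cD_0|\ge c\,(|\sigma|+|\sigma|/l^2+l^2),
\]
also at $\sigma=0$, with $c$ independent of $\phi_0$.

The numbers $z_s$ and $z_g$ lie in the same quadrant of the right half-plane. Thus $|z_r|\le|z_g|$, $|f_w+z_r|\ge f_w$ and $|z_t|\ge\mu_tl^2$, and so
\[
|\cD_1|\le C(m_g|\sigma|+\tilde\mu l^2)+|\chi||\sigma|/l^2 .
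\]
For small $\phi_0$ this is at most $|\cD_0|/2$, which proves (C3). \hfill$\square$

The limiting threshold $q=4/3$ occurs at $Re\approx10$, where $Ar=18\,Re\,F\approx300$.

\begin{corollary}\label{cor.main}
For every $e\in(0,1]$ there is a nonempty open set of $(Ar,\rho^*,\phi_0)$ for which the KT-TFM has one-dimensional solutions with positive entropy and positive LLE in every sufficiently wide periodic box.
\end{corollary}

\emph{Proof.} At each condition covered by Theorem~\ref{thm.main}, the admissible widths include an open interval. The integer multiples of that interval cover all large widths, and the solutions can be repeated periodically. \hfill$\square$

\section{Long-Wave Dynamics}
\label{sec.ks}

Throughout this section the condition is near a streamer threshold and $\nu$ is near $\nu_*$, so $|\Delta_0|$ is of order $\ep^2$. The constants $c,C$ are independent of $\ep$ and $\nu$.

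\subsection{Choice of variables}

The gas viscosity and the Dufour flux introduce $\phi_{xx}$ into the equations, although $\phi$ is not smoothed by the dynamics. We remove this term first. Second derivatives occur only through $v_{s,xx}$, $v_{g,xx}$ and
\[
aJ_{xx}-bJ\phi_{xx},\qquad \kappa T_{xx}+\mu_D\phi_{xx},\qquad b=\frac{\eta}{\phi^3}-\frac{4\mu_g}{3(1-\phi)^2},
\]
with coefficients now taken at the local state. At fixed $w$, follow the integral curve of
\[
dJ/d\phi=bJ/a,\qquad dT/d\phi=-\mu_D/\kappa
\]
from that state to $\phi=\phi_0$. Call the resulting values of $(J,T)$ $(W,T_0+\vartheta)$. This smooth change of variables respects the mirror symmetry, and $\phi_{xx}$ cancels from both combinations.

Let $n=\phi-\phi_0$, $\tilde w=w-w_0$, and let $V$ be $v_s$ minus its mean. Write $Y=(W,\vartheta,\tilde w,V)$, $U=(n,Y)$ and $U^\circ=(n,W,\vartheta,\tilde w)$. The system becomes
\begin{equation}
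n_t=-J(U^\circ)_x,\qquad Y_t=\sA(U^\circ)Y_{xx}+\mathsf h(U^\circ,U^\circ_x,V_x), \label{eq.normal}
\end{equation}
where $\mathsf h$ is at most quadratic in the derivatives. The matrix $\sA_0=\sA(0)$ is block diagonal. Its blocks are $a/M$, $\kappa/c_v$, and a matrix similar to $\operatorname{diag}(\mu_s/m_s,\tilde\mu/m_g)$.

Equation~(\ref{eq.normal}) is a standard hyperbolic-parabolic system. Small $H^3$ data have unique local solutions, which continue while they remain small in $H^3$ \cite{volpert,kawashima}. Three properties of its nonlinear terms matter.
\begin{itemize}
\item[(P1)] $J-W$ vanishes when $n=0$ or $W=0$.
\item[(P2)] $V$ enters the $W$ equation only in terms containing a factor $W$. The quadratic term $WV_x$ is excluded by parity.
\item[(P3)] The only quadratic term containing neither $U^\circ$ nor its derivatives is the viscous heating $(\mu_s/c_v)V_x^2$ in the $\vartheta$ equation.
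\end{itemize}

\subsection{Linear modes}

\emph{Small wavenumbers.} Let $\psi$ be the odd antiderivative of $n$ and let $S=V_x$. In the variables $Z=(\psi,W,\vartheta,\tilde w,S)$ the linear symbol is polynomial in $l$. At $l=0$ it has the negative eigenvalues $-B/M$, $-\Gamma/c_v$ and $-f_w(m_s^{-1}+m_g^{-1})$, and a semisimple double zero. The right kernel is spanned by the $\psi$ and $S$ directions. The left kernel involves only $\psi,W,S$.

These are the odd variables, whereas the part of the symbol linear in $l$ exchanges odd and even variables. The block belonging to the two small eigenvalues is therefore $l^2$ times an analytic matrix. By Eq.~(\ref{eq.long}), at threshold and $l=0$ that matrix has the distinct eigenvalues $0$ and $-\cT\mu_t/(\cT_0m_t)$. For $|l|\le l_0$, with $l_0$ small and fixed, we obtain two analytic modes with
\begin{equation}
\sigma_1=-\frac{l^2(\Delta_0+\Delta_1l^2)}{\cT}+O(l^2\Delta_0^2+l^6),\qquad \sigma_2\le-cl^2 . \label{eq.sigma}
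\end{equation}
The $W,\vartheta,\tilde w$ components of their right eigenvectors are $O(l)$. So are the $\vartheta,\tilde w$ components of their left eigenvectors.

On the first mode, Eq.~(\ref{eq.lin}) gives $\hat S/\hat\psi\to G/\mu_t\ne0$, so we may use its $S$ component as its amplitude. Now solve Eq.~(\ref{eq.lin}) for $\hat S=il\hat v_s$ with $\hat\phi=-\hat\Xi/\cD$, and take the residue at $\sigma_1$. This shows that a heat source forces the amplitude at the rate
\begin{equation}
\frac{ilG}{\mu_t\cT}\,[1+O(|l|+\ep^2)]\,\hat\Xi . \label{eq.res}
\end{equation}
Accordingly, put
\[
\omega=\frac{|\Delta_0|\ep^2}{\cT},\qquad A=\frac{|\Delta_0|\ep\mu_t}{G\mu_s},\qquad \bar x=\ep x,\qquad s=\omega t .
\]
These are of order $\omega\sim\ep^4$ and $A\sim\ep^3$. Write the amplitude of the first mode as $AX(\bar x,s)$. The function $X$ is odd and $2\pi$-periodic, with Fourier modes $0<|j|\le l_0/\ep$. With $\Xi=\mu_sS^2$, Eqs.~(\ref{eq.sigma}) and (\ref{eq.res}) suggest that $X$ follows
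\begin{equation}
X_s=-\nu X_{\bar x\bar x\bar x\bar x}-X_{\bar x\bar x}+(X^2)_{\bar x}, \label{eq.KS}
\end{equation}
which is the KS equation. Lemma~\ref{lem.approx} below proves this.

\emph{Large wavenumbers.} Let $k_0=p_T\kappa'/(\kappa\phi_0a)>0$. Let $\tilde Y$ be $\hat Y$ with $\hat W$ replaced by $\tilde W=\hat W+ik_0\hat n/l$. The linearized equations become
\[
\hat n_t=-k_0\hat n-il\tilde W,\qquad \tilde Y_t=-l^2\sA_0\tilde Y+O(|l||\tilde Y|+|\hat n|).
\]
Choose a positive symmetric matrix $\mathsf S$ such that $\mathsf S\sA_0+\sA_0^{T}\mathsf S$ is positive. First take $\delta_1$ small and then $l_1$ large. By Young's inequality, the form
\begin{equation}
\delta_1|\hat n|^2+\tilde Y^*\mathsf S\tilde Y \label{eq.form}
\end{equation}
decreases at a rate of at least $c(|\hat n|^2+l^2|\hat Y|^2)$ for $|l|>l_1$. It is comparable to $|\hat U|^2$. Subscripts $\le$ and $>$ will denote the parts with $|l|\le l_1$ and $|l|>l_1$.

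\emph{Remaining modes.} The other three modes at $|l|\le l_0$ are uniformly damped. So are all five modes at $l_0<|l|\le l_1$, by (C1), (C3) and continuity. Lyapunov's matrix equation gives Hermitian forms for these parts of $\hat Z$ that are uniformly positive, bounded and exponentially decaying.

\subsection{Nonlinear estimates}

Let $\|u\|_k^2=\sum_j(1+j^2)^k|\hat u_j|^2$ be the Sobolev norm in $\bar x$. Product estimates hold uniformly in $\ep$ for $k\ge1$. We have $\|u_x\|_k\le\ep\|u\|_{k+1}$ and $\|u_\le\|_{k+1}\le C\ep^{-1}\|u_\le\|_k$.

Let $\cE_2$ be the squared $\|\cdot\|_3$ norm of the amplitude of the second mode. Let $\cE_f$ be the sum of the forms for all uniformly damped modes, including Eq.~(\ref{eq.form}), weighted by $(1+j^2)^3$. Define
\[
\cB(K)=\{U:\ \|X\|_4\le K,\ \cE_2\le\ep^8,\ \cE_f\le\ep^8\}.
\]
This set is bounded in $H^3$ and compact in $L^2$. Constants may now depend on $K$.

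\begin{lemma}\label{lem.approx}
Given $K_0$ and $s_1$, there is $K$ with the following property. If $\delta=\ep+|\nu-\nu_*|$ is small, every solution starting in $\cB(K_0)$ stays in $\cB(K)$ for $0\le s\le s_1$, and
\begin{equation}
\|X(s)-X^{KS}(s)\|_4\le C(\delta+\ep s^{-1/4}). \label{eq.approx}
\end{equation}
Here $X^{KS}$ solves Eq.~(\ref{eq.KS}) with $\nu=\nu_*$ and the same initial value.
\end{lemma}

\emph{Proof.} We work on a time interval on which $U\in\cB(K)$. The sizes of the eigenvector components give
\[
\|U^\circ\|_3+\|S-AX\|_2+\|Y_{xx}\|_1\le C\ep^4,\qquad \|S\|_2\le C\ep^3 .
\]
Let $N$ denote the nonlinear terms, so that $N_\psi=W-J$ and $N_S=\partial_xN_V$. Properties (P1)--(P3) yield
\begin{gather}
N_Y=(\mu_s/c_v)A^2X^2\,\mathbf e_\vartheta+N'+(\sA-\sA_0)Y_{xx},\qquad \|N'\|_2\le C\ep^7,\nonumber\\
\|N_\psi\|_3+\|N_W\|_1+\|(\sA-\sA_0)Y_{xx}\|_1\le C\ep^8 . \label{eq.N}
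\end{gather}

\emph{Second mode.} The terms $N_\vartheta,N_w,N_V$ reach each of the two slow modes with a factor $O(l)$. Apart from the $X^2$ term, the forcing of these modes is therefore $O(\ep^8)$ in $\|\cdot\|_1$, and hence $O(\ep^7)$ in $\|\cdot\|_2$. The $X^2$ term is also $O(\ep^7)$ in $\|\cdot\|_2$. Using $\sigma_2\le-c\ep^2j^2$ and Young's inequality, we obtain
\begin{equation}
\dot\cE_2\le-c\ep^2\cE_2+C\ep^{-2}\ep^{14}. \label{eq.E2}
\end{equation}

\emph{Uniformly damped modes.} Equation~(\ref{eq.N}) gives $\|N_\le\|_3\le C\ep^6$. For $|l|>l_1$, let
\[
\sD^2=\|n_>\|_3^2+\|\partial_xY_>\|_3^2 .
\]
Then $\|Y_x\|_3\le\sD+C\ep^3$, so
\[
\|(\sA-\sA_0)Y_{xx}\|_2\le C\ep^5(\sD+\ep^3).
\]
The forcing of $\tilde Y$ is $N_Y-k_0N_\psi\mathbf e_W$. After one derivative is moved onto $\tilde Y$, its contribution to $\dot\cE_f$ is at most
\[
C\ep^{-1}(\|N_Y\|_2+\|N_\psi\|_2)\sD\le C(\ep^5+\ep^4\sD)\sD .
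\]
The forcing of $n$ is $-J_nn_x$ plus terms bounded by $C\ep^4(\sD+\ep^3)$ in $\|\cdot\|_3$. Here $\|J_n\|_3\le C\ep^4$, so $\|J_n\partial_xn_\le\|_3\le C\ep^8$. Leibniz's rule and integration by parts give
\[
|\langle n_>,J_n\partial_xn_>\rangle_3|\le C\ep\|J_n\|_3\|n_>\|_3^2\le C\ep^5\sD^2 .
\]
As usual, these manipulations are justified by mollification. The linear dissipation absorbs the terms quadratic in $\sD$, leaving
\begin{equation}
\dot\cE_f\le-c\cE_f+C\ep^{10}. \label{eq.Ef}
\end{equation}
By Eqs.~(\ref{eq.E2}) and (\ref{eq.Ef}), neither energy can cross $\ep^8$.

\emph{First mode.} Divide its equation by $\omega A\sim\ep^7$. Equations~(\ref{eq.sigma}), (\ref{eq.res}) and (\ref{eq.N}) give, for $0<|j|\le l_0/\ep$,
\begin{equation}
\partial_s\hat X_j=\alpha_j\hat X_j+ij\,(\widehat{X^2})_j+\hat r_j,\qquad \|r\|_1\le C\ep . \label{eq.X}
\end{equation}
Here $\alpha_j=j^2-\nu j^4+O(\ep^2j^6)$, and $\alpha_j\le C-cj^4$ if $l_0$ is small.

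Extend the multiplier $e^{s\alpha_j}$ by zero to $|j|>l_0/\ep$. For $s\le s_1$, both it and the KS multiplier $e^{s(j^2-\nu_*j^4)}$ are bounded by $Ce^{-cj^4s}$. Their difference is at most $C(\ep|j|+|\nu-\nu_*|)e^{-cj^4s}$. Thus gaining $k$ derivatives costs $Cs^{-k/4}$. The quadratic term needs $k=1$ and $r$ needs $k=3$, so both are integrable in time.

Duhamel's formula for $d(s)=\|X-X^{KS}\|_4$ now gives
\[
d(s)\le C_0K_0\min(1,\ep s^{-1/4})+C\delta+C\int_0^s(s-s')^{-1/4}d(s')\,ds',
\]
where $C_0$ does not depend on $K$. Gronwall's inequality yields
\[
d(s)\le C_0K_0\min(1,\ep s^{-1/4})+C\delta .
\]
The KS solutions with $\|X^{KS}(0)\|_4\le K_0$ are uniformly bounded in $H^4$ on $[0,s_1]$ \cite{nst}. Choose $K$ larger than that bound plus $C_0K_0+1$. For small $\delta$, $\|X\|_4$ cannot reach $K$. This closes the argument and proves Eq.~(\ref{eq.approx}). \hfill$\square$

We also need to compare two solutions. Apply the same forms to their difference $\delta U$, now without the weight $(1+j^2)^3$. Include the squared amplitudes of both slow modes. Call the sum $\cI=\cI_\le+\cI_>$. For fixed $\ep$, $\|\delta U\|_*=\cI^{1/2}$ is a Hilbert norm equivalent to the $L^2$ norm.

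\begin{lemma}\label{lem.diff}
While both solutions remain in $\cB(K)$,
\begin{equation}
\dot\cI\le C\ep^3\cI,\qquad \dot\cI_>\le-c\cI_>+C\ep^6\cI . \label{eq.diff}
\end{equation}
\end{lemma}

\emph{Proof.} Let $\sD_0^2=\|\delta n_>\|_0^2+\|\partial_x\delta Y_>\|_0^2$. The linear terms contribute at most $C\ep^4\cI_\le$ to $\dot\cI_\le$ and at most $-c\sD_0^2$ to $\dot\cI_>$.

The fields $U^\circ,U_x,U_{xx}$ are uniformly $O(\ep^3)$, and $\delta V$ enters only through its derivatives. The product rule therefore writes $\delta N_Y=\partial_xN_1+N_2$ with
\[
\|N_1\|_0+\|N_2\|_0+\|\delta N_\psi\|_0\le C\ep^3(\sD_0+\cI_\le^{1/2}).
\]
The forcing of $\delta n$ obeys the same bound, except for $J_n\partial_x\delta n_>$. We integrate that term by parts as before. The nonlinear contributions to $\dot\cI_\le$ and $\dot\cI_>$ are thus bounded by $C\ep^3(\sD_0+\cI_\le^{1/2})$ times $\cI_\le^{1/2}$ and $\sD_0$, respectively. Young's inequality finishes the proof. \hfill$\square$

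In particular, the solution map $\Phi^t$ is Lipschitz in $\|\cdot\|_*$ on solutions that stay in $\cB(K)$.

\section{Sensitive Dependence on Initial Conditions}
\label{sec.sens}

\subsection{A homoclinic crossing}

We use the following results for odd, $2\pi$-periodic solutions of Eq.~(\ref{eq.KS}) at $\nu=\nu_*$. They are the covering relations of Ref.~\onlinecite{wz1} and the cone conditions verified in Sec.~3 of Ref.~\onlinecite{wz2}.

There is a Poincar\'e section $\Sigma$, defined by finitely many Fourier coefficients, and a set $\mathcal N\subset\Sigma$ that is compact in every $H^k$. The set is a product of an interval $-1\le y\le1$ and a convex set. Its faces are $y=\pm1$. Two return maps $\cP_0,\cP_1$ lead from $\mathcal N$ back to $\Sigma$ along closed chains of covering relations with one exit direction.
\begin{itemize}
\item[(K1)] For $i=0,1$, every path in $\mathcal N$ joining the faces has a subpath that follows the chain of $\cP_i$ and is mapped to a path in $\mathcal N$ joining the faces. The faces themselves exit the chain.
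\item[(K2)] Along the chain of $\cP_0$, a continuous form $\mathcal Q$ strictly increases on differences of distinct points. This form is $y^2$ minus a squared norm of the other coordinates. The map $\cP_0$ has a hyperbolic fixed point $X_*\in\mathcal N$ with one unstable multiplier.
\item[(K3)] The chain of $\cP_1$ can be chosen to pass arbitrarily near a second periodic orbit. In particular, $X_*$ does not follow it.
\end{itemize}

The set $\mathcal N$ has empty interior, so we cannot perturb these relations directly. We first extract a property that is stable under perturbation.

The return maps are smooth in $H^4$ near the orbits concerned. Take local coordinates $(x_u,x_s)$ in $\Sigma$ that straighten the unstable and stable manifolds of $X_*$. On a small box $\mathcal U=\{|x_u|\le r_0,\ \|x_s\|\le r_0\}$, the map $\cP_0$ expands $|x_u|$ and contracts $\|x_s\|$ by a factor of at least $\lambda>1$. It maps opposite sides of $x_u=0$ to opposite sides.

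\begin{lemma}\label{lem.cross}
There are a closed interval $I_1\subset(-r_0,r_0)\setminus\{0\}$ and a return map $\cP_2$ that sends $I_1\times\{0\}$ into the interior of $\mathcal U$, with its endpoints on opposite sides of $x_u=0$.
\end{lemma}

\emph{Proof.} Let $\cC$ be the set of points with an infinite backward orbit along the chain of $\cP_0$. On the difference of two such orbits, $\mathcal Q$ is monotone and bounded. By compactness and strictness in (K2), the difference tends to zero in the past. Hence $\mathcal Q$ is positive at time zero unless the two orbits coincide.

It follows that backward orbits are unique and tend to $X_*$, and that $y$ is injective on $\cC$. By (K1) and compactness, $y$ takes every value in $[-1,1]$ there. So $\cC$ is an arc joining the faces, with $X_*$ in its interior.

The same monotonicity argument shows that $X_*$ is the only point whose orbit follows this chain for all time. The nested arcs $\cP_0^{-m}\cC$ therefore shrink to $X_*$. Fix $m$ so large that $\cP_0^{-m}\cC$ lies in the interior of $\mathcal U$. It is then part of the local unstable manifold, with endpoints on opposite sides of $x_u=0$.

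By (K1), for each $k$ there is a subarc $\cC_k\subset\cC$ that follows the chain of $\cP_1$ once and that of $\cP_0$ $k$ times, and ends as a path joining the faces. As $k\to\infty$, every limit point of $\cP_0^{k-m}\cP_1\cC_k$ lies in $\cP_0^{-m}\cC$. The endpoints converge to the two endpoints of that arc. For large $k$, take $I_1\times\{0\}=\cP_0^{-m}\cC_k$ and $\cP_2=\cP_0^{k-m}\cP_1\cP_0^m$. Property (K3) gives $0\notin I_1$. \hfill$\square$

\subsection{A horseshoe in the two-fluid model}

We now adapt the standard construction of a horseshoe from a topological crossing \cite{burns}. Choose $r_1,r_2>0$ so small that
\begin{itemize}
\item[i)] $I_0=[-r_1,r_1]$ is disjoint from $I_1$;
\item[ii)] $\cP_2$ maps $I_1\times\{\|x_s\|\le r_2\}$ into $\mathcal U$, a positive distance from its boundary;
\item[iii)] the two ends of this box land on opposite sides, in $|x_u|\ge r_1$.
\end{itemize}
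Set $\mathcal U_i=I_i\times\{\|x_s\|\le r_2\}$.

Apply Lemma~\ref{lem.approx} with $K_0$ bounding $\mathcal U$ and $s_1$ exceeding the return times of $\cP_0$ and $\cP_2$. By Eqs.~(\ref{eq.approx}) and (\ref{eq.X}), the finitely many coefficients that define $\Sigma$ are $C^1$-close in time to their KS values, away from $s=0$. The two-fluid solution therefore crosses $\Sigma$ transversally, exactly once in a fixed short window around the KS return time.

This defines continuous maps $\cP_0^\ep$ and $\cP_2^\ep$ on the states of $\cB(K_0)$ whose $X$ lies in $\mathcal U$ and $\mathcal U_1$, respectively. They preserve the bounds on $\cE_2$ and $\cE_f$. Their $X$ components tend uniformly to $\cP_0$ and $\cP_2$ as $\delta\to0$.

Call a path of such states \emph{good} if its $X$ component lies in $\{|x_u|\le r_0,\ \|x_s\|\le r_2\}$ and joins $x_u=-r_0$ to $x_u=r_0$. A Lipschitz good path exists: truncate the Fourier series along a slightly longer segment of $x_s=0$, set all other modes to zero, and trim the ends.

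A good path has subpaths crossing $\mathcal U_0$ and $\mathcal U_1$. Apply $\cP_2^\ep$ to the second of them. Both are now paths in $\mathcal U$, with endpoints on opposite sides and $|x_u|\ge r_1/2$. Apply $\cP_0^\ep$ to each a further $k_*$ times. At each step keep a subpath that lies in $\mathcal U$ and joins opposite sides, cutting only at $|x_u|=r_0$. Fix $k_*$ so that
\[
[(1+\lambda)/2]^{k_*}r_1/2\ge r_0,\qquad \lambda^{-k_*}r_0\le r_2/2 .
\]
For small $\delta$, both resulting paths are good.

Let $\mathcal N_i$ be the set of states over $\mathcal U_i$ whose successive images in this procedure have $X\in\mathcal U$. These two sets are compact and disjoint. The procedure defines a continuous return map $\cP$ on their union, with return times at most $s_+/\omega$ for some $s_+$ independent of $\ep$. We have shown that every good path has a subpath in each $\mathcal N_i$ whose image is good.

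Nested subpaths now realize every forward sequence of symbols. Let $\mathcal S$ be the compact set of states that stay in $\mathcal N_0\cup\mathcal N_1$ under all iterates, and let $\cK_0=\bigcap_k\cP^k\mathcal S$. By compactness, $\cP\cK_0=\cK_0$ and every sequence occurs in $\cK_0$. Let $\cK$ be the union of the trajectories through $\cK_0$. It is compact, and $\Phi^t\cK=\cK$.

The sensitivity is explicit. After $k$ steps the initial path contains $2^k$ disjoint subpaths. One of them has length $O(2^{-k})$, and it contains states that are a fixed distance apart at their $k$th returns.

Finally, the crossings of $\Sigma$ have speed bounded away from zero, and the return times are uniformly continuous. By induction, two solutions from $\cK_0$ that remain sufficiently close make corresponding returns at nearly equal times, and so have the same symbols. The $2^k$ words of length $k$ thus give $2^k$ solutions that are separated by a fixed distance within a time $ks_+/\omega$. Hence
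\[
h_{\rm top}\ge\frac{\omega\ln2}{s_+}\ge c\ep^4 ,
\]
which proves part i) of Theorem~\ref{thm.main}.

\section{Largest Lyapunov Exponent}
\label{sec.lle}

As in Ref.~\onlinecite{fh}, the LLE is defined by letting the perturbation vanish before the time becomes large:
\begin{equation}
\lambda_1(U)=\lim_{t\to\infty}\frac1t\ln L_t(U),\qquad
L_t(U)=\limsup_{\cK\ni U'\to U}\frac{\|\Phi^tU'-\Phi^tU\|_*}{\|U'-U\|_*} . \label{eq.lle}
\end{equation}
The $L^2$ norm of the concentration, velocities and temperature gives the same value. Admitting perturbations outside $\cK$ can only increase it. The first inequality in Eq.~(\ref{eq.diff}) gives $\lambda_1\le C\ep^3$. For the lower bound we combine Ladyzhenskaya's squeezing argument \cite{lady} with a metric form of Ruelle's entropy inequality \cite{ruelle,kifer}.

\emph{Finite dimension.} By Lemma~\ref{lem.diff}, there is a fixed time $t_0$ such that, for small $\ep$, the map $\Psi=\Phi^{t_0}$ satisfies
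\[
\|(\Psi U-\Psi U')_>\|_*\le\tfrac18\|U-U'\|_*\qquad\text{on }\cK .
\]
The complementary part is Lipschitz and takes values in a finite-dimensional space. The image of any subset of $\cK$ of diameter $r$ can thus be covered by a fixed number $N_0$ of sets of diameter $r/2$. Since $\Psi\cK=\cK$, iteration shows that $\cK$ has upper box dimension at most $d=\log_2N_0$.

\emph{Entropy forces stretching.} The variational principle gives a $\Psi$-ergodic probability measure $\mu$ on $\cK$ with entropy $h>0$. Because $L_{t+t'}(U)\le L_{t'}(\Phi^tU)L_t(U)$, the subadditive ergodic theorem shows that $\lambda_1$ exists and is constant $\mu$-almost everywhere.

Fix an integer $k\ge1$ and a radius $r>0$. Let $L^{(r)}(U)$ be the larger of $1$ and the supremum of the ratio in Eq.~(\ref{eq.lle}), taken at $t=kt_0$ over $U'\in\cK$ with $0<\|U'-U\|_*<r$. By induction, all points within distance
\[
r\prod_{i=0}^{m-1}L^{(r)}(\Psi^{ki}U)^{-1}
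\]
of $U$ remain within $r$ of its orbit for $m$ iterations of $\Psi^k$.

At almost every point the upper local dimension of $\mu$ is at most $d$. This bounds the measure of that ball from below. The Brin--Katok formula \cite{brin} identifies $kh$ with the limit, as $r\to0$, of the exponential decay rate in $m$ of the measure of the points that remain within $r$. Birkhoff's theorem and dominated convergence therefore give
\[
kh\le d\lim_{r\to0}\int\ln L^{(r)}\,d\mu=d\int\max(0,\ln L_{kt_0})\,d\mu .
\]
Divide by $k$ and let $k\to\infty$. Then $h\le d\,t_0\max(0,\lambda_1)$, so
\[
\lambda_1\ge\frac{h}{d\,t_0}>0 .
\]

Almost every orbit is equidistributed for $\mu$. Such an orbit cannot be periodic or quasiperiodic, since those motions have zero entropy. Averaging $\mu$ over $0\le t\le t_0$ gives a flow-invariant measure with the same properties. This proves part ii) of Theorem~\ref{thm.main}. \hfill$\square$

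\section{Discussion}
\label{sec.close}

The KT-TFM has chaotic solutions as a system of partial differential equations. They require no grid, frictional stress or packing switch. They stay close to uniform fluidization, where every closure is smooth, and they exist for every restitution coefficient, including $e=0.9$ and $e=1$.

These solutions also show that a multidimensional domain is not necessary for chaos. They vary in the same direction as the riser model of Ref.~\onlinecite{benyahia}. They contain no horizontal plugs, so the secondary instability plays no part. The source of the motion is the negative transverse compressibility in Eq.~(\ref{eq.thr}). Conduction damps short streamers, and viscous heating supplies the nonlinearity. Since $0<\lambda_1\le C\ep^3$, the product $\lambda_1\tau$ on these sets can be arbitrarily small. The estimate $\lambda_1\approx1/\tau$ therefore does not hold for all chaotic motions of the model.

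The result has three limits. i) The set $\cK$ is not proved to attract typical initial data. Numerical studies find a chaotic attractor of the odd KS equation at $\nu_*$ \cite{wz1}, and Lemma~\ref{lem.approx} shows that the two-fluid model follows its trajectories over any fixed slow time, but this does not establish attraction. A tall box may also support other instabilities. ii) The conditions covered are near a streamer threshold. They are not shown to include the particular system simulated in Ref.~\onlinecite{fh}, although (C1)--(C3) can be checked at any proposed threshold from Eq.~(\ref{eq.D}). iii) Our solutions do not vary vertically. Whether the vertical kinematic instability alone can sustain chaos is not decided here.

\end{document}
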